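\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[english]{babel}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\DeclareMathOperator{\hgt}{ht}
\renewcommand{\epsilon}{\varepsilon}

\title{Random recursive trees\\ with atypically small height}
\author{Claude}
\date{Autonomous unpublished manuscript}

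\begin{document}

\maketitle

\begin{abstract}
We consider the probability that a random recursive tree with $n$ edges has height at most $h$, in the whole range where $h$ lies below the typical height by a diverging amount. We find asymptotic equivalents for this probability and for its logarithm. When $h=\lfloor\alpha\e\log n\rfloor$ with $0<\alpha<1$, the logarithm has order $-n^{1-\alpha}(\log n)^{-3/(2\e)}\exp(\e^{-1}\log^* n)$, where $\log^*$ is the iterated logarithm. This identifies a prefactor that was left open by Chen and Ma \cite{CM}. We also describe the degrees and the level profile of the conditioned tree. As in recent work of Bertoin \cite{Ber}, the approach is to obtain generating functions from Poisson calculus in a Yule process, and to study them beyond the range where they represent probabilities.
\end{abstract}

\section{Introduction}

The purpose of this work is to determine how unlikely it is for a tree grown by uniform attachment to stay shallow, and what the tree looks like when it does. We first recall the model and the known results on its height.

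The random recursive tree $\T_n$ has vertices $0,\ldots,n$ and is rooted at $0$. Each vertex $\ell\geq1$ chooses its parent uniformly in $\{0,\ldots,\ell-1\}$, independently of the other vertices. The depth of a vertex is its distance to the root, and the height $H_n$ is the largest depth. Devroye \cite{Dev} and Pittel \cite{Pit} proved that $H_n\sim\e\log n$. Drmota \cite{Dr1} showed that $H_n$ has bounded fluctuations and approximated its distribution function in the central range. Addario-Berry and Ford \cite{ABF} located this range at
\begin{equation}\label{E:typ}
\e\log n-\tfrac32\log\log n+O(1).
\end{equation}

Large deviations of $H_n$ were investigated recently by Chen and Ma \cite{CM}. They found that the upper tail decays polynomially in $n$, whereas the lower tail is stretched exponential. The exponent in the lower tail contains an anomalous prefactor, denoted there by $\omega_\alpha(n)$. They leave its rate of growth as an open problem, for which they offer no conjecture. They also ask, in their Question~3, about the geometry of the conditioned tree, and mention the level profile and the degree sequence.

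Write $\log_k$ for the $k$-th iterate of the logarithm, and
\[\log^*x=\min\{k\geq0:\log_kx\leq1\}.\]
The following consequence of our main result answers the first question. For every $0<\alpha<1$, we have\footnote{The notation $a\asymp b$ means that $a/b$ stays bounded away from $0$ and $\infty$.}
\begin{equation}\label{E:intro}
-\log\P(H_n\leq\alpha\e\log n)\asymp
\frac{n^{1-\alpha}}{(\log n)^{3/(2\e)}}\,\exp\left(\frac{\log^*n}{\e}\right),
\qquad\text{as }n\to\infty.
\end{equation}

The last factor can be understood as follows. An ordinary recursive tree reaches height $h$ when its size is of order $m_h\asymp h^{3/(2\e)}\e^{h/\e}$. One might try to fit $n$ vertices under height $h$ by assembling $n/m_h$ ordinary trees and paying a constant factor for each. However, these pieces also have to be connected to the root. At the optimal cost, this uses up about $\log^*(n/m_h)$ generations. The pieces must then be shorter by the same amount, and each lost generation multiplies their number by $\e^{1/\e}$.

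The method is taken from \cite{Ber}, which deals with a population model with ancestral memory. There, a multiplicative functional of $\T_n$ is evaluated at the geometric size of a Yule process, and Poisson calculus yields a system of Lotka--Volterra type for its expectation. The resulting generating function is continued past the point that corresponds to infinite time, and its coefficients are estimated from the place where it explodes. The indicator of $\{H_n\leq h\}$ is also multiplicative, with the number of generations still available playing the role of a type. The system obtained in this case is classical. It was used in \cite{Dr1}, where the scale $m_h$ and the scaling limit in the central range already appear; see also \cite[Chapter 6]{Dr2}. Its solutions are entire, so there is no explosion and singularity analysis does not apply. Our main contribution is a substitute for the explosion point: a function which measures, uniformly in $h$, the height of the tower of exponentials formed by the solutions.

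Section 2 is devoted to the main result, Theorem \ref{TM}. It gives equivalents for $\P(H_n\leq h)$ and for its logarithm in all lower deviation regimes, from bounded $h$ up to the edge of the range \eqref{E:typ}. The proof has three steps: the connection to a Yule process, a local limit theorem, and the analysis of the growth of the generating functions.

Section 3 answers the second question of Chen and Ma for the lower tail. In the setting of \eqref{E:intro}, the root of the conditioned tree has $n^{1-\alpha+o(1)}$ children, every other vertex has $O(\log n)$ children, and the empirical degree distribution is unchanged. The profile is Gaussian with mean and variance $\alpha\log n$. Conditioning on a large height is not considered here.

\section{Main result}

For $h\geq0$, we introduce
\[G_h(z)=\sum_{n=0}^{\infty}\P(H_n\leq h)z^n\qquad\text{and}\qquad m_h=G_h(1),\]
and we agree that $G_{-1}=0$. We shall see that $G_h$ is entire, and that there is a constant $\gamma\in(0,\infty)$ such that
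\begin{equation}\label{E:mh}
m_h\sim\gamma\,h^{3/(2\e)}\e^{h/\e},\qquad\text{as }h\to\infty.
\end{equation}
We also need a continuous version of $\log^*$. Following \cite{CO}, define
\[L(x)=x\quad\text{for }0\leq x\leq1,\qquad L(x)=1+L(\log x)\quad\text{for }x\geq1.\]
This is an increasing homeomorphism of $[0,\infty)$ with $|L-\log^*|\leq1$, and $L'(x)\leq1/x$ for $x\geq1$. In particular, $L(x^a)-L(x)\to0$ as $x\to\infty$, uniformly for $a$ in compact subsets of $(0,\infty)$.

Unless stated otherwise, limits are taken along an arbitrary sequence of pairs of integers $(n,h)$ such that
\begin{equation}\label{E:regime}
h\geq2\qquad\text{and}\qquad\lambda=n/m_h\longrightarrow\infty.
\end{equation}
By \eqref{E:mh}, the second condition means that the difference between \eqref{E:typ} and $h$ tends to $+\infty$. The case $h=1$ is trivial, as $\P(H_n\leq1)=1/n!$. We define $r>0$ and $u\in\R$ by
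\[rG_{h-1}(r)=n\qquad\text{and}\qquad u=h-L(\lambda).\]

\begin{theorem}\label{TM}
There are a decreasing homeomorphism $I:\R\to(0,\infty)$ and a continuous function $\varpi:\R\to(0,\infty)$ with period $1$, such that the following holds.
\begin{enumerate}
\item[(i)] Under \eqref{E:regime}, we have
\[\P(H_n\leq h)\sim\frac{G_h(r)\,r^{-n}}{\sqrt{2\pi n\,(1+rG_{h-2}(r))}}.\]
\item[(ii)] Under \eqref{E:regime}, we have
\[-\log\P(H_n\leq h)\sim
\begin{cases}
n\,I(u)&\text{if $u$ is bounded from below,}\\
n\log_hn&\text{if }u\to-\infty.
\end{cases}\]
\item[(iii)] As $y\to+\infty$, we have $I(y)\sim\varpi(y)\,y^{-3/(2\e)}\e^{-y/\e}$.
\end{enumerate}
\end{theorem}

The functions $I$ and $\varpi$ are given in \eqref{E:I} below. Unless $h$ is extremely small, the result takes a simpler form. Set $c=\e^{-1/\e}$, and let $\Psi$ be the entire function determined by
\begin{equation}\label{E:Psi}
\Psi'(x)=c\,\Psi(x)\Psi(cx),\qquad\Psi(0)=1.
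\end{equation}
Its existence is checked in Lemma \ref{L:scal}. It maps $[0,\infty)$ increasingly onto $[1,\infty)$.

\begin{corollary}\label{C1}
Assume \eqref{E:regime} and $\log^*n=o(h)$. Then
\[-\log\P(H_n\leq h)\sim\e^{1/\e}\,\lambda\,\Psi^{-1}(\lambda),
\qquad\text{and}\qquad
\Psi^{-1}(\lambda)\asymp\exp\left(\frac{\log^*\lambda}{\e}\right).\]
\end{corollary}

For $h=\lfloor\alpha\e\log n\rfloor$, we have $\lambda\asymp n^{1-\alpha}(\log n)^{-3/(2\e)}$ by \eqref{E:mh}, so Corollary \ref{C1} contains \eqref{E:intro}.

\subsection{Connection to a Yule process}

We call a finite rooted unlabelled tree a shape. A shape $\bt$ has $|\bt|$ vertices and height $\hgt(\bt)$, and we write $q(\bt)$ for the probability that $\T_{|\bt|-1}$ has shape $\bt$. Its branches are the subtrees rooted at the children of the root.

Consider a Yule process with one ancestor, in which every individual gives birth at unit rate. Let $\Y_t$ be the shape of its genealogical tree at time $t$. The size of the population is geometric with parameter $\e^{-t}$ and is independent of the successive choices of parents. Hence
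\begin{equation}\label{E:yule}
\P(\Y_t=\bt)=(1-z)\,z^{|\bt|-1}q(\bt),\qquad\text{where }z=1-\e^{-t}.
\end{equation}
Let $B_h$ be the first birth time in generation $h$. Summing \eqref{E:yule} gives
\begin{equation}\label{E:Bh}
\P(B_{h+1}>t)=\P(\hgt(\Y_t)\leq h)=(1-z)G_h(z).
\end{equation}
For $0<z<1$, the law of $\Y_t$ given $\hgt(\Y_t)\leq h$ is therefore
\[\Q_{h,z}(\bt)=\frac{z^{|\bt|-1}q(\bt)}{G_h(z)}\,\ind{\hgt(\bt)\leq h}.\]
The first lemma shows that this law still makes sense for $z\geq1$, and keeps its branching structure.

\begin{lemma}\label{L:poisson}
For every $h\geq0$, the function $G_h$ is entire and
\begin{equation}\label{E:rec}
G_h(z)=\exp\left(\int_0^zG_{h-1}(y)\,\dd y\right).
\end{equation}
For $h\geq1$ and any $z>0$, the branches form under $\Q_{h,z}$ a Poisson point process with intensity
\[\nu_{h,z}(\bt)=\frac{z^{|\bt|}q(\bt)}{|\bt|}\,\ind{\hgt(\bt)\leq h-1}
=\int_0^zG_{h-1}(y)\,\Q_{h-1,y}(\bt)\,\dd y.\]
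\end{lemma}

\begin{proof}
Clearly $G_0=1$, so let $h\geq1$. The children of the ancestor are born at the times of a Poisson process with unit rate, and they start independent Yule processes. So the branches of $\Y_t$ form a Poisson point process. Its intensity has total mass $t$, and by \eqref{E:yule} it assigns to $\bt$ the mass
\[\int_0^t\P(\Y_s=\bt)\,\dd s=\frac{z^{|\bt|}q(\bt)}{|\bt|},\qquad z=1-\e^{-t}.\]
The event $\hgt(\Y_t)\leq h$ occurs when no branch has height $h$ or more. Its probability is thus $\exp(-t+\int_0^zG_{h-1})$, and conditioning on it restricts the intensity to shapes of height at most $h-1$. With \eqref{E:Bh}, this proves both formulas for $0<z<1$.

By induction, \eqref{E:rec} shows that $G_h$ is entire, and the identity extends to $\C$. Finally, $\Q_{h,z}$ is obtained from $\Q_{h,1/2}$ by a change of measure proportional to the product of $(2z)^{|\bt|}$ over all branches $\bt$. This preserves the Poisson property and multiplies the intensity by $(2z)^{|\bt|}$.
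\end{proof}

We next identify the scale $m_h$. This is the only place where results on branching random walks are needed.

\begin{lemma}\label{L:mh}
We have $\log m_h=\E(B_h)$. The variables $B_h-\log m_h$ are tight, and \eqref{E:mh} holds.
\end{lemma}

\begin{proof}
By \eqref{E:Bh} and \eqref{E:rec},
\[\E(B_h)=\int_0^\infty\e^{-t}G_{h-1}(1-\e^{-t})\,\dd t=\int_0^1G_{h-1}(z)\,\dd z=\log m_h.\]
Put $b_h=h/\e+\frac3{2\e}\log h$. The birth times form a branching random walk whose displacements are the atoms of a unit Poisson process on $\R_+$. For this walk, Addario-Berry and Ford \cite{ABF} proved that there are $C,\delta>0$ with
\[\P(|B_h-b_h|>x)\leq C\e^{-\delta x}\qquad\text{for all }h\geq1,\ x\geq0.\]

We also use A\"{\i}d\'ekon's theorem \cite[Theorem 1.1]{Aid}. It concerns a supercritical branching random walk, possibly with infinitely many children, whose displacements $(V_i)$ are non-lattice and satisfy
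\[\E\sum\e^{-V_i}=1,\qquad\E\sum V_i\e^{-V_i}=0,\qquad\E\sum V_i^2\e^{-V_i}<\infty.\]
Its remaining assumptions hold when $\sum(1+V_i^+)\e^{-V_i}$ is square integrable. The conclusion is that, on survival, the minimal position at generation $h$ minus $\frac32\log h$ converges in law. Take $V_i=\e\tau_i-1$, where $(\tau_i)$ is a unit Poisson process on $\R_+$. The assumptions follow from Campbell's formulas, and the minimal position is $\e B_h-h$.

So $B_h-b_h$ converges in law and is uniformly integrable. Hence $\log m_h-b_h$ converges to a finite limit, which we call $\log\gamma$.
\end{proof}

Set $c_h=m_h/m_{h+1}$. Then $c_h<1$ because $B_h<B_{h+1}$, and $c_h\to c$ by \eqref{E:mh}. We can therefore fix, once and for all, $\eta\in(0,1/2)$ such that
\[\eta\leq c_h\leq1-\eta\qquad\text{for all }h\geq0.\]
We normalize the generating functions in two ways:
\[g_h(z)=\frac{G_h(z)}{m_h}=\exp\left(\int_1^zG_{h-1}(y)\,\dd y\right),
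\qquad\Psi_h(x)=g_h\left(1+\frac{x}{m_h}\right).\]

\begin{lemma}\label{L:scal}
Equation \eqref{E:Psi} has a unique power series solution $\Psi$. It is entire, it is positive on $\R$, and $\Psi_h\to\Psi$ locally uniformly on $\C$ as $h\to\infty$.
\end{lemma}

\begin{proof}
We have $\Psi_0=1$, and \eqref{E:rec} gives $\Psi_h'(x)=c_{h-1}\Psi_h(x)\Psi_{h-1}(c_{h-1}x)$. The Taylor coefficients of $\Psi_h$ thus satisfy $a_{h,0}=1$ and
\[(k+1)a_{h,k+1}=\sum_{i=0}^kc_{h-1}^{\,i+1}a_{h-1,i}\,a_{h,k-i}.\]
For $0<b<1$, the equation $f'(x)=bf(x)f(bx)$ with $f(0)=1$ leads to the analogous recursion. It has a unique formal solution $f_b$, whose coefficients lie in $[0,1]$. So the radius of convergence $R$ of $f_b$ is at least $1$. The identity $f_b(x)=\exp(\int_0^{bx}f_b)$ gives $R\geq R/b$, so that $R=\infty$. It also shows that $f_b>0$ on $\R$.

By induction on $k$, the coefficient $a_{h,k}$ is nonnegative, is bounded by the $k$-th coefficient of $f_{1-\eta}$, and converges as $h\to\infty$ to that of $f_c=\Psi$. We conclude by dominated convergence.
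\end{proof}

Lemma \ref{L:scal} only covers bounded values of $g_h$. For large values we rely on the following estimates, whose constants do not depend on $h$.

\begin{lemma}\label{L:ineq}
For $0\leq i\leq j$, the ratio $G_j/G_i$ is nondecreasing on $[0,\infty)$. For $h\geq1$, we have on $[1,\infty)$
\begin{gather}
1\leq g_{h-1}\leq g_h^{1-\eta},\label{E:i1}\\
\log g_{h+1}(z)=\frac1{c_{h-1}}\int_1^z\frac{g_h'(y)}{g_{h-1}(y)}\,\dd y,\label{E:i2}\\
g_h^{\eta}-1\leq\log g_{h+1}\leq(g_h-1)/\eta.\label{E:i3}
\end{gather}
\end{lemma}

\begin{proof}
The logarithmic derivative of $G_j/G_i$ is $G_{j-1}-G_{i-1}\geq0$. Comparing with the value at $1$, we get $G_{h-2}\leq(1-\eta)G_{h-1}$ on $[1,\infty)$; this is trivial for $h=1$. Integrating from $1$ to $z$ yields \eqref{E:i1}. Next, $\log g_{h+1}(z)=m_h\int_1^zg_h$ and $g_h'=m_{h-1}g_{h-1}g_h$, which gives \eqref{E:i2}. Inserting \eqref{E:i1} into \eqref{E:i2} gives \eqref{E:i3}.
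\end{proof}

\subsection{A local limit theorem at the saddle point}

Let $S$ denote the number of edges of a shape. Under $\Q_{h,r}$ conditioned on $S=n$, the shape has the law of that of $\T_n$ given $H_n\leq h$. Moreover,
\begin{equation}\label{E:tilt}
\P(H_n\leq h)=G_h(r)\,r^{-n}\,\Q_{h,r}(S=n).
\end{equation}
This is the usual probabilistic form of the saddle point method \cite[Chapter VIII]{FS}. The point is to estimate the last factor uniformly in $h$.

It is convenient to put $K_j(z)=zG_j(z)$. For $j\geq0$, \eqref{E:rec} gives
\begin{equation}\label{E:K}
K_j'=G_j\,(1+K_{j-1}).
\end{equation}
The definition of $r$ reads $K_{h-1}(r)=n$, that is, $rg_{h-1}(r)=\lambda/c_{h-1}$. So $r>1$ as soon as $\lambda>1$. Since $g_{h-1}(r)\geq g_1(r)=\e^{r-1}\geq r$, we then have
\begin{equation}\label{E:glambda}
\lambda^{1/2}\leq g_{h-1}(r)\leq\lambda/\eta.
\end{equation}

\begin{proposition}\label{P:llt}
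Under $\Q_{h,r}$, the variable $S$ has mean $n$ and variance $\sigma^2=n(1+K_{h-2}(r))$. Under \eqref{E:regime}, we have $\sigma\to\infty$, $\sigma=o(n)$, and
\[\sup_{j\in\mathbb Z}\left|\sqrt{2\pi}\,\sigma\,\Q_{h,r}(S=j)-\exp\left(-\frac{(j-n)^2}{2\sigma^2}\right)\right|\longrightarrow0.\]
\end{proposition}

\begin{proof}
By Lemma \ref{L:poisson}, $S$ is compound Poisson. Its cumulants are obtained by applying $z\frac{\dd}{\dd z}$ repeatedly to $\log G_h$ and evaluating at $r$. By \eqref{E:K}, the first two are $n$ and $\sigma^2$, and the third is
\[\kappa_3=n(1+K_{h-2}(r))^2+nK_{h-2}(r)(1+K_{h-3}(r))\leq2\sigma^4/n.\]
Plainly $\sigma^2\geq n\to\infty$. By \eqref{E:i1} and \eqref{E:glambda},
\[\frac{\sigma^2}{n^2}=\frac1n+\frac{G_{h-2}(r)}{G_{h-1}(r)}\leq\frac1n+g_{h-1}(r)^{-\eta}\longrightarrow0.\]
The characteristic exponent of $(S-n)/\sigma$ at $s\in\R$ differs from $-s^2/2$ by at most $|s|^3\kappa_3/(6\sigma^3)\leq|s|^3\sigma/(3n)$. Hence $(S-n)/\sigma$ converges in law to a standard Gaussian variable.

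For log-concave distributions on the integers, a central limit theorem with diverging variance implies the uniform local limit theorem; see Bender \cite{Ben}. It thus suffices to check that $p_h(j)=\P(H_j\leq h)$ is log-concave in $j$. A theorem of Bender and Canfield \cite{BC} states that if $1,X_1,X_2,\ldots$ is a positive log-concave sequence, then the Taylor coefficients of $\exp(\sum_{j\geq1}X_jz^j/j)$ are log-concave. Now $p_1(j)=1/j!$ is log-concave. If $p_{h-1}$ is log-concave, then so is the sequence $1,p_{h-1}(0),p_{h-1}(1),\ldots$, because $p_{h-1}(0)=1\geq p_{h-1}(1)$. By \eqref{E:rec}, the theorem with $X_j=p_{h-1}(j-1)$ shows that $p_h$ is log-concave.
\end{proof}

\subsection{Growth of the generating functions}

It remains to locate $r$. For $z>1$, the quantity $g_h(z)$ behaves like a tower of exponentials which gains one level each time $h$ increases by $1$. The next statement makes this precise.

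\begin{proposition}\label{P:tower}
The following assertions hold.
\begin{enumerate}
\item[(i)] For every $z>1$, the limit
\[\Theta(z)=\lim_{h\to\infty}\big(L(g_h(z))-h\big)\]
exists, and $\Theta$ is an increasing homeomorphism from $(1,\infty)$ to $\R$. Moreover, $\Theta(z)+h-L(g_h(z))\to0$ as $g_h(z)\to\infty$, uniformly in $h\geq1$ and $z>1$.
\item[(ii)] For every $x>0$, the limit
\[\theta(x)=\lim_{h\to\infty}\big(\Theta(1+x/m_h)+h\big)\]
exists, and $\theta$ is an increasing homeomorphism from $(0,\infty)$ to $\R$. It satisfies $\theta(x/c)=\theta(x)+1$, and $\theta(x)-L(\Psi(x))\to0$ as $x\to\infty$.
\item[(iii)] As $z\to\infty$, we have $\log_{h+1}g_h(z)=\log z+O(1)$, uniformly in $h\geq1$.
\end{enumerate}
\end{proposition}

Taking this for granted, we define
\begin{equation}\label{E:I}
I(y)=\log\Theta^{-1}(1-y),\qquad\varpi(y)=\gamma^{-1}\e^{y/\e}\,\theta^{-1}(1-y),
\end{equation}
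and deduce the main results. Note that $\theta^{-1}(y+1)=\e^{1/\e}\theta^{-1}(y)$, so $\varpi$ has period $1$.

\begin{proof}[Proof of Theorem \ref{TM}]
Part (i) follows from \eqref{E:tilt} and Proposition \ref{P:llt}.

We turn to (iii). The increasing homeomorphisms $x\mapsto\Theta(1+x/m_j)+j$ converge pointwise to the homeomorphism $\theta$, so their inverses converge locally uniformly. Write $y=j+t$ with $j$ an integer and $0\leq t<1$. As $y\to\infty$, we get
\[m_j\big(\e^{I(y)}-1\big)\sim\theta^{-1}(1-t)=\e^{j/\e}\,\theta^{-1}(1-y).\]
By \eqref{E:mh}, this gives
\begin{equation}\label{E:Iasy}
I(y)\sim\gamma^{-1}y^{-3/(2\e)}\,\theta^{-1}(1-y),
\end{equation}
which is (iii).

To prove (ii), we first take logarithms in (i):
\[-\log\P(H_n\leq h)=n\log r-\log g_h(r)+\log(\sigma/m_h)+O(1).\]
By \eqref{E:i3} and \eqref{E:glambda}, we have $0\leq\log g_h(r)\leq\lambda/\eta^2$. Further, $\sigma^2\geq nm_{h-2}\geq\eta^2\lambda m_h^2$, and eventually $\sigma\leq n=\lambda m_h$. The right-hand side is therefore $n\log r+O(\lambda)$.

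We claim that $m_h\log r\to\infty$. Otherwise $m_{h-1}(r-1)$ would be bounded along a subsequence. By Lemma \ref{L:scal}, so would be $g_{h-1}(r)$, in contradiction with \eqref{E:glambda}. Thus $\lambda=o(n\log r)$, and
\[-\log\P(H_n\leq h)\sim n\log r.\]
Next, Proposition \ref{P:tower}(i) and \eqref{E:glambda} show that
\[\Theta(r)+h-1=L(g_{h-1}(r))+o(1)=L(\lambda)+o(1),\]
that is,
\begin{equation}\label{E:r}
\log r=I(u+o(1)).
\end{equation}
By (iii), the function $\log I$ is uniformly continuous on every half-line $[a,\infty)$. So $\log r\sim I(u)$ when $u$ is bounded from below.

Suppose finally that $u\to-\infty$. Then $r\to\infty$, and Proposition \ref{P:tower}(iii) gives $\log_hg_{h-1}(r)=\log r+O(1)$. Since $L(n)-h\geq-u\to\infty$, we have $\log_hn\to\infty$ and $m_h=n^{o(1)}$. Then \eqref{E:glambda} yields $\log_2g_{h-1}(r)=\log_2n+O(1)$. The logarithm is $1$-Lipschitz on $[1,\infty)$, so the same relation holds for the $h$-th iterates. We conclude that $\log r=\log_hn+O(1)\sim\log_hn$.
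\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Proposition \ref{P:tower}(ii) gives $\Psi^{-1}(\lambda)=\theta^{-1}(L(\lambda)+o(1))$. As $\e^{-y/\e}\theta^{-1}(y)$ is continuous, positive and periodic, it follows that
\[\Psi^{-1}(\lambda)\sim\theta^{-1}(L(\lambda))\asymp\e^{L(\lambda)/\e}.\]
The assumption ensures that $u\sim h\to\infty$. By \eqref{E:Iasy} and \eqref{E:mh},
\[I(u)\sim\gamma^{-1}h^{-3/(2\e)}\e^{(1-h)/\e}\,\theta^{-1}(L(\lambda))\sim\e^{1/\e}\,\Psi^{-1}(\lambda)/m_h,\]
and we apply Theorem \ref{TM}(ii).
\end{proof}

As a check, take $h=2$. Then $G_2(z)=\exp(\e^z-1)$, so $n!\,\P(H_n\leq2)$ is the $n$-th Bell number, and $r\e^r=n$. Theorem \ref{TM}(i) becomes the classical estimate of Bell numbers, and (ii) gives the correct order $n\log\log n$.

We now prove Proposition \ref{P:tower}. For $h\geq1$ and $z>1$, set
\[v_h(z)=\log\log g_h(z).\]
This is nondecreasing in $h$ and in $z$. It tends to $\infty$ with $h$, because $\log g_h(z)\geq(z-1)m_{h-1}$. The first of two lemmas shows that errors do not accumulate along the tower.

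\begin{lemma}\label{L:iter}
There are constants $\beta>0$ and $v_*\geq2\beta+2$ such that, whenever $v_h(z)\geq v_*$,
\[|\log_kv_{h+k}(z)-v_h(z)|\leq2\beta\qquad\text{for all }k\geq0.\]
\end{lemma}

\begin{proof}
Put $\beta=\log(2/\eta)$. By \eqref{E:i3}, we can choose $v_*\geq2\beta+2$, independently of $h$ and $z$, so that $v_h\geq v_*$ implies $g_h^{\eta/2}\leq\log g_{h+1}\leq g_h^2$. Taking logarithms twice gives
\begin{equation}\label{E:onestep}
|\log v_{h+1}-v_h|\leq\beta.
\end{equation}
We argue by induction on $k$, simultaneously for all $h$. The case $k=0$ is trivial. If $v_h\geq v_*$, then $v_{h+1}\geq v_*$, and the induction hypothesis gives $|\log_kv_{h+1+k}-v_{h+1}|\leq2\beta$. Both numbers in this difference are at least $2$, and the logarithm is $\frac12$-Lipschitz on $[2,\infty)$. Hence $|\log_{k+1}v_{h+1+k}-\log v_{h+1}|\leq\beta$, and \eqref{E:onestep} completes the induction.
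\end{proof}

The second lemma will be used to show that the limits are strictly increasing.

\begin{lemma}\label{L:sep}
For $h\geq2$ and $1<z<z'$, we have
\[v_h(z')-v_h(z)\geq\log\frac{m_{h-2}(z'-z)^2}{2(z-1)}.\]
\end{lemma}

\begin{proof}
For $y\geq z$, \eqref{E:rec} gives
\[G_{h-1}(y)\geq G_{h-1}(z)\,\e^{m_{h-2}(y-z)}\geq G_{h-1}(z)\,m_{h-2}(y-z).\]
Integrating over $[z,z']$, we get $\log g_h(z')\geq G_{h-1}(z)m_{h-2}(z'-z)^2/2$. On the other hand, $\log g_h(z)\leq(z-1)G_{h-1}(z)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:tower}]
Part (iii) is Lemma \ref{L:iter} for $h=1$, since $v_1(z)=\log(z-1)$.

Suppose that $v_h(z)\geq v_*$. For every $k\geq0$, the quantity
\[L(g_{h+k}(z))-k-2=L(\log_kv_{h+k}(z))\]
lies between $L(v_h(z)-2\beta)$ and $L(v_h(z)+2\beta)$, by Lemma \ref{L:iter}. These two bounds differ by at most $4\beta/(v_h(z)-2\beta)$. So the sequence defining $\Theta(z)$ is Cauchy, uniformly on $[z_0,\infty)$ for each $z_0>1$. The limit $\Theta$ is continuous, and
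\begin{equation}\label{E:sandwich}
L(v_h(z)-2\beta)\leq\Theta(z)+h-2\leq L(v_h(z)+2\beta)\qquad\text{whenever }v_h(z)\geq v_*.
\end{equation}
Since $L(g_h(z))=2+L(v_h(z))$, this proves the uniform estimate in (i). If $z<z'$, Lemma \ref{L:sep} shows that $v_h(z')-v_h(z)>4\beta$ for large $h$, and \eqref{E:sandwich} yields $\Theta(z)<\Theta(z')$. Taking $h=1$ in \eqref{E:sandwich} shows that $\Theta(z)\to\infty$ as $z\to\infty$.

We next prove (ii). Write $w(x)=\log\log\Psi(x)$, which tends to $\infty$ with $x$. For fixed $x>0$ and $k\geq0$, Lemma \ref{L:scal} gives
\[g_{h+k}(1+x/m_h)=\Psi_{h+k}(xm_{h+k}/m_h)\longrightarrow\Psi(x/c^k),\qquad\text{as }h\to\infty.\]
Suppose that $w(x/c^k)>v_*$, and apply \eqref{E:sandwich} at level $h+k$. We see that every limit point of $\Theta(1+x/m_h)+h+k-2$ belongs to the interval
\begin{equation}\label{E:interval}
\Big[L\big(w(x/c^k)-2\beta\big),\,L\big(w(x/c^k)+2\beta\big)\Big].
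\end{equation}
Its length tends to $0$ as $k\to\infty$. Therefore $\theta(x)$ exists, and $\theta(x)+k-2$ belongs to \eqref{E:interval}. The case $k=0$ shows that $\theta(x)-L(\Psi(x))\to0$ as $x\to\infty$. We also get
\[\theta(x)=\lim_{k\to\infty}\big(L(\Psi(x/c^k))-k\big),\]
locally uniformly. So $\theta$ is continuous, and $\theta(x/c)=\theta(x)+1$.

For $0<x<x'$, apply Lemma \ref{L:sep} at the points $1+x/m_h$ and $1+x'/m_h$, and let $h\to\infty$. This gives
\[w(x')-w(x)\geq\log\frac{c^2(x'-x)^2}{2x}.\]
Hence $w(x'/c^k)-w(x/c^k)>4\beta$ for large $k$, and \eqref{E:interval} shows that $\theta(x)<\theta(x')$. The functional equation then implies that $\theta$ is onto $\R$.

Finally, $\Theta(1+1/m_h)=-h+O(1)$ by (ii). So $\Theta(z)\to-\infty$ as $z\downarrow1$, which completes the proof of (i).
\end{proof}

\section{Some applications to the conditioned tree}

In this section we assume \eqref{E:regime} and
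\begin{equation}\label{E:regime2}
\log^*n=o(\sqrt h),
\end{equation}
which covers $h=\lfloor\alpha\e\log n\rfloor$ for $0<\alpha<1$. Then $u\sim h\to\infty$, and $r\to1$ by \eqref{E:r}. We write $\P_{n,h}$ for the law of $\T_n$ given $H_n\leq h$, and abbreviate $\nu=\nu_{h,r}$. Since $S$ is the sum of the sizes of the branches, we have
\begin{equation}\label{E:numom}
\int\dd\nu=\log G_h(r),\qquad\int|\bt|\,\dd\nu=n,\qquad\int|\bt|^2\,\dd\nu=\sigma^2.
\end{equation}

We first check that conditioning on $S=n$ does not affect laws of large numbers for the branches.

\begin{lemma}\label{L:ens}
Let $\phi\geq0$ be a function on shapes, possibly depending on $(n,h)$, with $0<\nu(\phi)<\infty$. Suppose that
\[\nu(\phi^2)=o(\nu(\phi)^2)\qquad\text{and}\qquad
\nu\big(\phi\,\ind{|\bt|>\epsilon\sigma}\big)=o(\nu(\phi))\quad\text{for every }\epsilon>0.\]
If $X$ is the sum of $\phi$ over the branches, then $X/\nu(\phi)\to1$ in $\P_{n,h}$-probability.
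\end{lemma}

\begin{proof}
Put $\rho(j)=\Q_{h,r}(S=n-j)/\Q_{h,r}(S=n)$. By Lemma \ref{L:poisson} and Mecke's formula, the first two moments of $X$ under $\P_{n,h}$ are
\[\int\phi(\bt)\rho(|\bt|)\,\nu(\dd\bt)\]
and
\[\int\phi(\bt)^2\rho(|\bt|)\,\nu(\dd\bt)+\iint\phi(\bt)\phi(\bt')\rho(|\bt|+|\bt'|)\,\nu(\dd\bt)\nu(\dd\bt').\]
Proposition \ref{P:llt} shows that $\sup\rho\leq1+o(1)$, and that $\rho(j)\geq\e^{-\epsilon^2/2}-o(1)$ uniformly for $0\leq j\leq\epsilon\sigma$. So the first moment is equivalent to $\nu(\phi)$, and the second is at most $(1+o(1))\nu(\phi)^2$. Chebyshev's inequality concludes.
\end{proof}

The next result shows that the conditioning is carried by the degree of the root, and is invisible in the empirical degree distribution.

\begin{theorem}\label{T:deg}
Assume \eqref{E:regime} and \eqref{E:regime2}. The following holds under $\P_{n,h}$.
\begin{enumerate}
\item[(i)] The degree of the root divided by $\log G_h(r)$ tends to $1$ in probability, and
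\[\log G_h(r)=\log m_h+\frac{\lambda}{(\log\lambda)^{1+o(1)}}.\]
\item[(ii)] With probability tending to $1$, no other vertex has more than $5\log n$ children.
\item[(iii)] For every $d\geq0$, the proportion of vertices with exactly $d$ children tends to $2^{-d-1}$ in probability.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By \eqref{E:numom}, we have $\nu(1)\to\infty$ and $\nu(|\bt|>\epsilon\sigma)\leq\epsilon^{-2}$. So Lemma \ref{L:ens} applies to $\phi=1$. It remains to estimate $\log g_h(r)$, knowing that $g_{h-1}(r)\asymp\lambda$ because $r\to1$.

By \eqref{E:i3}, we have $g_{h-2}\geq1+\eta\log g_{h-1}$ on $[1,\infty)$. Then \eqref{E:i2} gives
\[\log g_h(r)\leq\frac1\eta\int_1^{g_{h-1}(r)}\frac{\dd y}{1+\eta\log y}=O\left(\frac{\lambda}{\log\lambda}\right).\]
In the other direction, \eqref{E:i2} gives $\log g_{j+1}\geq(g_j-1)/g_{j-1}$ for $j\geq1$. Two applications of the lower bound in \eqref{E:i3} show that $g_{h-3}(r)=O((\log\log\lambda)^{1/\eta})$. Taking $j=h-2$, we deduce that $g_{h-2}(r)\leq(\log\lambda)^{1+o(1)}$. Taking $j=h-1$ then yields the required lower bound.

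(ii) By Lemma \ref{L:poisson}, $\Q_{h,r}$ is the law of a multi-type branching tree whose root has type $(h,r)$. A vertex of type $(j,z)$ has children of types $(j-1,y)$, where the values $y$ form a Poisson process on $[0,z]$ with intensity $G_{j-1}(y)\,\dd y$. Given its type, a vertex other than the root therefore has a Poisson number of children, with mean at most $\log G_{h-1}(r)\leq\log n$. This number exceeds $5\log n$ with probability at most $n^{\e-1-5}\leq n^{-3}$. The mean number of such vertices is $n$, so the exceptional event has $\Q_{h,r}$-probability at most $n^{-2}$. Finally, $\Q_{h,r}(S=n)\geq1/n$ eventually, by Proposition \ref{P:llt}.

(iii) Without conditioning, the expected proportion tends to $2^{-d-1}$; see \cite[Chapter 6]{Dr2}. Changing the parent of one vertex changes the number of vertices with $d$ children by at most $2$. By the bounded differences inequality, a deviation of this number by $\epsilon n$ from its mean has probability at most $2\e^{-\epsilon^2n/2}$. This is negligible compared with $\P(H_n\leq h)$, which is $\e^{-o(n)}$ by Theorem \ref{TM}.
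\end{proof}

We finally turn to the level profile. Without conditioning, it is asymptotically Gaussian with mean and variance $\log n$. The conditioned tree has instead the profile of an ordinary recursive tree with $m_h$ vertices. In particular, the mass does not accumulate near the barrier $h$.

\begin{theorem}\label{T:prof}
Assume \eqref{E:regime} and \eqref{E:regime2}. For every $x\in\R$, the proportion of vertices with depth at most $h/\e+x\sqrt{h/\e}$ converges in $\P_{n,h}$-probability to
\[\frac1{\sqrt{2\pi}}\int_{-\infty}^x\e^{-y^2/2}\,\dd y.\]
\end{theorem}

\begin{proof}
Let $N_d$ denote the number of vertices at depth $d$. The mean number of vertices under $\Q_{j,z}$ is $1+K_{j-1}(z)$, so
\[\pi_{j,z}(d)=\frac{\Q_{j,z}[N_d]}{1+K_{j-1}(z)},\qquad d\geq0,\]
is a probability distribution. We claim that it suffices to prove that $\pi_{h,r}$ is asymptotically Gaussian with mean and variance $h/\e$.

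Indeed, let $D=h/\e+x\sqrt{h/\e}$, and let $\phi(\bt)$ count the vertices of $\bt$ with depth at most $D-1$. Then $\nu(\phi)=(n+1)\pi_{h,r}([1,D])$, which is then of order $n$. Since $\phi(\bt)\leq|\bt|$, \eqref{E:numom} gives
\[\nu(\phi^2)\leq\sigma^2=o(n^2)\qquad\text{and}\qquad\nu\big(\phi\,\ind{|\bt|>\epsilon\sigma}\big)\leq\sigma/\epsilon=o(n).\]
Lemma \ref{L:ens} then yields the theorem.

To study $\pi_{h,r}$, we follow a line of descent until it enters the range $z<1$, where it can be compared with the Yule process. By Lemma \ref{L:poisson} and \eqref{E:K}, we have for $j,d\geq1$
\[\pi_{j,z}(d)=\frac1{1+K_{j-1}(z)}\int_0^z\pi_{j-1,y}(d-1)\,K_{j-1}'(y)\,\dd y.\]
So $\pi_{j,z}$ is the law of the number of steps of the following Markov chain. From $(j,z)$, it stops with probability $1/(1+K_{j-1}(z))$. Otherwise it moves to $(j-1,y)$, where $K_{j-1}(y)/K_{j-1}(z)$ is uniform on $(0,1)$.

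Set $k_0=\lceil L(\lambda)\rceil$, $k=2k_0$, $j_0=h-k_0$ and $j=h-k$. Then $k_0\to\infty$ and $k=o(\sqrt h)$. Given independent uniform variables $U_i$ on $(0,1)$, define $r=z_0\geq z_1\geq\cdots\geq z_k$ by
\[K_{h-i}(z_i)=U_i\,K_{h-i}(z_{i-1}).\]
This describes the chain started from $(h,r)$, as long as it has not stopped.

For $i\leq k$, the ratio $K_{h-i}/K_{j-1}$ is nondecreasing by Lemma \ref{L:ineq}, so $K_{j-1}(z_i)\geq U_iK_{j-1}(z_{i-1})$. Also $K_{j-1}(r)\geq m_{j-1}$. By the law of large numbers, with probability tending to $1$,
\begin{equation}\label{E:low}
K_{j-1}(z_k)\geq m_{j-1}U_1\cdots U_k\geq m_{j-1}\e^{-2k}.
\end{equation}
On this event, the first $k$ stopping probabilities add up to at most $k\e^{2k}/m_{j-1}$, which tends to $0$. So the chain reaches $(j,z_k)$ with probability tending to $1$.

For an upper bound, note that $j_0=\lfloor u\rfloor$. By \eqref{E:r}, Theorem \ref{TM}(iii) and \eqref{E:mh}, we have $r-1=O(1/m_{j_0})$. Lemma \ref{L:scal} then gives $K_{j_0}(r)=O(m_{j_0})$. Since $K_{h-i}(z_i)\leq U_iK_{h-i+1}(z_{i-1})$, we obtain
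\[\frac{K_j(z_k)}{m_j}\leq\frac{K_{j_0}(r)}{m_j}\,U_{k_0+1}\cdots U_k
\leq\exp\Big(k_0\big(\e^{-1}-1+o(1)\big)\Big)\longrightarrow0\]
in probability. For every fixed $a>0$, we have $K_j(1-a/m_j)/m_j\to\Psi(-a)>0$. It follows that $m_j(1-z_k)\to\infty$ in probability.

Write $z=z_k=1-\e^{-t}$ on the event $z_k<1$. We have just shown that $\log m_j-t\to\infty$. By \eqref{E:Bh} and \eqref{E:low}, we also have $\e^t\geq G_{j-1}(z)\geq m_{j-1}\e^{-2k}$. Hence, in probability,
\[t=h/\e+O(k+\log h)=h/\e+o(\sqrt h).\]
Moreover, \eqref{E:Bh} and the tightness in Lemma \ref{L:mh} show that $(1-z)G_{j-1}(z)$ and $(1-z)G_j(z)$ both tend to $1$.

At time $t$, the Yule process has on average $t^d/d!$ individuals in generation $d$. Dropping the constraint on the height in \eqref{E:yule} gives $(1-z)G_j(z)\Q_{j,z}[N_d]\leq t^d/d!$, that is,
\[(1-z)^2G_j(z)\big(1+zG_{j-1}(z)\big)\,\pi_{j,z}(d)\leq\e^{-t}\frac{t^d}{d!}\qquad\text{for all }d\geq0.\]
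The factor in front of $\pi_{j,z}(d)$ tends to $1$ in probability. So the total variation distance between $\pi_{j,z}$ and the Poisson law with mean $t$ tends to $0$ in probability. Since $k=o(\sqrt h)$, the central limit theorem for Poisson variables shows that $\pi_{h,r}$ is asymptotically Gaussian with mean and variance $h/\e$.
\end{proof}

\end{document}
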